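\documentclass[12pt,a4paper,reqno]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\charf}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\Piv}{Piv}

\begin{document}

\title{Sharp noise sensitivity of Voronoi percolation under random and deterministic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
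We consider all stationary perturbations of critical Poisson Voronoi percolation on $\RR^2$ that move, recolour or delete the points independently, by a rule which is translation invariant up to a linear map. To each we attach an explicit strength $\epsilon$. We show that, modulo the symmetries of the model, the crossing of a rectangle decorrelates if and only if $\epsilon N\to\infty$, and is stable if and only if $\epsilon N\to0$, where $N$ is the order of the expected number of pivotal cells. The perturbation need not be random: a slight shear, or a slight shift of the blue points, is enough. We also prove that crossings are sensitive to smooth non-conformal deformations of the metric, which complements a theorem of Benjamini and Schramm.
\end{abstract}

\section{Introduction}\label{sec:intro}

A sequence of Boolean functions is {\bf noise sensitive} if resampling a small proportion of the input bits makes the new output asymptotically independent of the old one. The notion is due to Benjamini, Kalai and Schramm~\cite{bks}, whose main example was the existence of a crossing in critical planar percolation. Schramm and Steif~\cite{ss} showed that a polynomially small proportion suffices in this example. Garban, Pete and Schramm~\cite{gps} found the exact threshold: the crossing is forgotten once the noise hits many pivotal bits. A second proof was given by Tassion and Vanneuville~\cite{tv}.

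In the continuum, noise sensitivity was first proved for the Poisson Boolean model~\cite{abgm}. For Voronoi percolation, Ahlberg, Griffiths, Morris and Tassion~\cite{agmt} treated resampling of the colours. Ahlberg and Baldasso~\cite{ab} treated thinning and sprinkling of the points, and uniform relocation, and obtained a positive noise sensitivity exponent. The exact threshold has since been found for crossings of squares: by Vanneuville~\cite{v21} for resampling of the colours, and by Bhattacharjee, Peccati and Yogeshwaran~\cite{bpy} for thinning and sprinkling. There are many other ways to perturb a Voronoi configuration, and~\cite{ab} asks about perturbations that are local or act on one colour only. Some perturbations have no effect: Benjamini and Schramm~\cite{bs} proved that crossings are stable under conformal changes of the metric.

In this paper we give a necessary and sufficient condition for noise sensitivity, and one for stability, valid for every homogeneous perturbation and every rectangle. The class includes deterministic perturbations, which are invertible and so destroy no information. They nevertheless decorrelate crossings, at the same threshold as random noise. The result for squares from~\cite{v21,bpy} is an input to our proofs.

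\bigskip

{\bf Description of Voronoi percolation.} Let $\eta$ be a Poisson point process of intensity $n$ on $\RR^2$, whose points independently receive a uniform colour $u\in\{0,1\}$. We call colour $0$ \emph{red} and colour $1$ \emph{blue}, and give each closed Voronoi cell the colour of its point. For an axis-parallel rectangle $R$, let $f_R(\eta)$ be the indicator that a blue path in $R$ joins its left and right sides. By the box-crossing theorem of Tassion~\cite{tassion}, $\var(f_R)$ is bounded away from zero, uniformly in $n$.

Like~\cite{v21,bpy} we work in the whole plane, whereas in~\cite{ab} the process is restricted to the unit square $S$. For rectangles in the interior of $S$ the two definitions of $f_R$ agree with probability tending to one. We do not consider the effect of the boundary of $S$.

Let $\alpha_4(r,s)$ be the probability, at unit intensity, that four arms of alternating colours cross the annulus $[-s,s]^2\setminus(-r,r)^2$, and set
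$$
N_n:=n\,\alpha_4(1,\sqrt n).
$$
This is the order of the expected number of pivotal cells, and $cn^{c}\le N_n\le Cn^{1/2-c}$; see~\cite{v19}. According to the recent preprints~\cite{oa1,oa2}, which we shall not use, it is of order $n^{3/8}$.

\bigskip

{\bf Description of results.} A {\bf homogeneous perturbation} is specified by a $2\times2$ matrix $A$ with $|\det A|=1$, and two probability measures $\nu_0,\nu_1$ on $(\RR^2\times\{0,1\})\cup\{\dagger\}$. Each point $(x,u)\in\eta$ independently draws a \emph{mark} from $\nu_u$. If the mark is $\dagger$, the point is deleted. If it is $(Z,u')$, the point is replaced by
$$
\big(Ax+Z/\sqrt n,\;u'\big).
$$
We require that each colour then has intensity at most $n/2$, and we sprinkle independent Poisson points to bring it back to $n/2$. The resulting configuration $\eta'$ has the law of $\eta$. The data $A,\nu_0,\nu_1$ may depend on $n$ in any way.

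A {\bf symmetry} is an isometry of the plane, possibly combined with the exchange of the two colours. Symmetries only transport crossings from one place to another, so we measure how far a perturbation is from being one. Given $v\in\RR^2$ and $s\in\{0,1\}$, let the cost $c_{v,s}$ of a point be $1\wedge|Z-v|$ if the point survives with colour $u'=u+s\pmod 2$, and $1$ otherwise. The {\bf strength} of the perturbation is
\begin{equation}\label{eq:strength}
\epsilon:=1\wedge\Big(\|A\|-1+\min_{v,s}\EE[c_{v,s}]\Big),
\end{equation}
where $\|A\|$ is the operator norm and the colour $u$ is uniform. The strength is unchanged if $\eta'$ is replaced by $\sigma\eta'$, for a symmetry $\sigma$.

\begin{theorem}\label{teo:main}
For every rectangle $R$ and every sequence of homogeneous perturbations, with strengths $\epsilon_n$, the following holds as $n\to\infty$, where $\sigma$ ranges over all symmetries.
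\begin{enumerate}[\quad (i)]
\item $\sup_\sigma\big|\cov\big(f_R(\eta),f_R(\sigma\eta')\big)\big|\to0$ if and only if $\epsilon_nN_n\to\infty$.
\item $\inf_\sigma\PP\big[f_R(\eta)\neq f_R(\sigma\eta')\big]\to0$ if and only if $\epsilon_nN_n\to0$.
\end{enumerate}
\end{theorem}

Here are some examples, with $t\in[0,1]$.
\begin{center}
\begin{tabular}{l|c}
Perturbation & Order of $\epsilon$\\ \hline
shear $(x,y)\mapsto(x+ty,y)$ & $t$\\
shift of all blue points by a vector of length $t/\sqrt n$ & $t$\\
thinning and sprinkling a proportion $t$ of the blue points & $t$\\
thinning and sprinkling a proportion $t$ of all points & $t$\\
resampling a proportion $t$ of the colours & $t$\\
Brownian motion for time $t/n$ & $\sqrt t$\\
uniform jump of range $h/\sqrt n$, made with probability $t$ & $t\,(1\wedge h)$
\end{tabular}
\end{center}
The fourth line is the setting of~\cite[Theorem~1.1]{ab} and~\cite{bpy}, and the last two lines correspond to the local perturbations proposed in~\cite{ab}. The third line answers the question in~\cite{ab} about relocating the points of one colour, for $R$ in the interior of $S$. Indeed, relocating a proportion $t$ of the blue points uniformly in $S$ differs from thinning and sprinkling them by $O(\sqrt n)$ uniformly placed points. By~\cite[Proposition~6.1]{ab} this difference is unlikely to affect $f_R$, so the threshold is again at $t$ of order $1/N_n$.

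Our second theorem concerns non-linear deformations. Given a diffeomorphism $\phi$ of $\RR^2$, let $f_R^\phi(\eta)$ be defined as $f_R(\eta)$, with the same points and colours, but with cells formed in the metric $|\phi(x)-\phi(y)|$. The dilatation $K_\phi(x):=\|D\phi(x)\|\,\|D\phi(x)^{-1}\|$ equals $1$ exactly where $\phi$ preserves angles.

\begin{theorem}\label{teo:metric}
Let $(\phi_n)_{n\ge1}$ be $C^2$ diffeomorphisms of $\RR^2$ such that $D\phi_n$, $(D\phi_n)^{-1}$ and $D^2\phi_n$ are uniformly bounded. If $N_n(K_{\phi_n}-1)\to\infty$ in measure on $R$, then
$$
\cov\big(f_R(\eta),f_R^{\phi_n}(\eta)\big)\to0\quad\text{as }n\to\infty.
$$
\end{theorem}

In particular, for a fixed such $\phi$ with $K_\phi>1$ almost everywhere, the two crossings are asymptotically independent. For conformal $\phi$ they are asymptotically equal, by~\cite{bs}.

\bigskip

{\bf Open problems.} Our arguments locate the threshold but give no rate of decorrelation above it. In analogy with~\cite{gps}, we expect the supremum in Theorem~\ref{teo:main}(i) to be at most of order $(\epsilon_nN_n)^{-2/3}$. When $\epsilon_nN_n$ is of order one, the theorem says that crossings are neither stable nor decorrelated. We expect their joint law to be described by the scaling limit of dynamical percolation, but do not prove this.

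\bigskip

{\bf Proof overview.} Four points on a circle, with alternating colours, form what we call a saddle. Near a saddle, a tiny move of one point decides whether the two blue or the two red cells are adjacent. A perturbation of strength $\epsilon$ takes a saddle, on average, to distance of order $\epsilon$ from the set of saddles. There is therefore a density of order $\epsilon$ of fair coins, each given by a tiny move, which affect the connections in $\eta$ but not those in $\eta'$. Conditioning on everything but the coins gives a Boolean function. This is in the spirit of the two-stage constructions in~\cite{abgm,ab}, although the bits are different.

It remains to see that averaging over the coins makes $f_R$ almost constant. A pivotal point can be split into four points that form a pivotal coin. Comparing two kinds of pivotality by local surgery is an idea of Aizenman and Grimmett~\cite{ag}. Combined with Parseval's identity, it shows here that the averaged function has Dirichlet energy much smaller than $N_n$. Such a function is stable under an amount of thinning and sprinkling to which $f_R$ is sensitive, and so is almost uncorrelated with $f_R$. For stability we count the pivotal saddles met along a measure-preserving deformation. Nearly cocircular quadruples play a similar role in~\cite{bs}.

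\bigskip

{\bf Structure of the paper.} Section~\ref{sec:tools} collects the tools we need, and Section~\ref{sec:rect} extends the known threshold from squares to rectangles. The coins are introduced in Section~\ref{sec:coins}, and in Section~\ref{sec:hidden} we hide them from $\eta'$. Section~\ref{sec:stab} treats stability and completes the proof of Theorem~\ref{teo:main}. Theorem~\ref{teo:metric} is proved in Section~\ref{sec:metric}.

\section{Analysis of crossing functions}\label{sec:tools}

From now on we dilate the plane by $L=\sqrt n$, so that $\eta$ has unit intensity, and we keep the letter $R$ for the dilated rectangle. We may take $R$ centred at the origin, since a change of origin only adds a constant to $Z$. We write $f=f_R$, $\alpha(L)=\alpha_4(1,L)$ and $N=N(L)=L^2\alpha(L)$. Let $R_\delta$ be the set of points in $R$ at distance at least $\delta L$ from $\partial R$, and let $B(z,k):=z+(-k,k)^2$. A \emph{hole} is an open disc containing no point of the configuration. A function is \emph{increasing} if it does not decrease when blue points are added or red points removed. The $L^2$-norm of a random variable is denoted by $\|\cdot\|$. Constants $c,C$ may depend on the undilated rectangle and on parameters that have been fixed, but not on $L$ or the perturbation.

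\subsection{Poisson functionals}

Let $\Pi$ be a Poisson process with intensity measure $dp$, and let $D_pF:=F(\Pi\cup\{p\})-F(\Pi)$. For a subset $W$ of the state space, let $T_s^W$ be the Markov operator that thins $\Pi\cap W$ by a factor $e^{-s}$ and sprinkles new points in $W$ to compensate. We omit $W$ when it is the whole space. The Dirichlet form of this semigroup is $\cE_W(F):=\int_W\EE[(D_pF)^2]\,dp$. We use two standard consequences of the chaos expansion, see~\cite[Chapters~18 and~20]{lp}:
\begin{equation}\label{eq:cov}
\EE\big[\cov(F,G\,|\,\Pi\setminus W)\big]=\int_0^\infty e^{-s}\int_W\EE\big[T^W_{s/2}D_pF\cdot T^W_{s/2}D_pG\big]\,dp\,ds,
\end{equation}
\begin{equation}\label{eq:spectral}
\big|\EE[(F-T_s^WF)\,G]\big|\le s\,\cE_W(F)^{1/2}\cE_W(G)^{1/2}.
\end{equation}
The first implies Harris' inequality, and also the Poincar\'e inequality $\EE[\var(F\,|\,\Pi\setminus W)]\le\cE_W(F)$.

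For us, $\Pi$ consists of the marked points of $\eta$ together with the sprinkled points, so that it determines both $\eta$ and $\eta'$. We call its elements \emph{particles}. We write $\cE_\delta$ for $\cE_W$ when $W$ is the set of particles that start in $R_\delta$.

\subsection{Arms and pivotality}

Besides the box-crossing theorem, we rely on the following two results. In the first, part~(a) is~\cite[Propositions~1.6 and~1.13]{v19}, part~(b) is~\cite[Proposition~2.4]{v19}, and part~(c) is from~\cite{tassion} and~\cite[Proposition~2.7]{v19}.

\begin{proposition}\label{prop:arms}
For $1\le r\le s\le t$ the following holds.
\begin{enumerate}[\quad (a)]
\item $\alpha_4(r,t)\asymp\alpha_4(r,s)\alpha_4(s,t)$, $\alpha_4(r,s)\ge c(r/s)^{2-c}$ and $\alpha_4(1,s)\le Cs^{-1-c}$.
\item The four-arm event between radii $r$ and $s$ is almost surely contained in an event that is determined by the points in the annulus and has probability at most $C\alpha_4(r,s)$.
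\item Between radii $r$ and $s$, one arm has probability at most $C(r/s)^c$, and three alternating arms in a half-plane have probability at most $C(r/s)^2$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Theorem~1.4]{bpy}}, based on~\cite{v21}]\label{prop:square}
If $Q$ is a square and $s_LN(L)\to\infty$, then $\var(T_{s_L}f_Q)\to0$.
\end{proposition}

By part~(a) we have $N\to\infty$, $N=o(L)$ and
\begin{equation}\label{eq:scale}
N(\lambda L)\le C\lambda^cN(L)\quad\text{for }1/L\le\lambda\le1.
\end{equation}

\begin{lemma}\label{lemma:cont}
If the rectangle $R'$ is obtained by moving each side of $R$ by at most $\delta L$, then $\PP[f_R\ne f_{R'}]\le C\delta^c$ for large $L$. Consequently,
$$
\lim_{\delta\to0}\limsup_{L\to\infty}\big\|f-\EE[f\,|\,\eta\cap R_\delta]\big\|=0.
$$
\end{lemma}

\begin{proof}
We move one side at a time. By duality and symmetry it suffices to raise the top side. If this creates a crossing, then the old rectangle has a red vertical crossing, and the new blue crossing passes above its endpoint. Hence one of $O(1/\delta)$ boxes of side $O(\delta L)$, centred on the new top side, sends three alternating arms to the other three sides, through the half-plane below it. Boxes at distance at least $\delta^{1/4}L$ from the corners contribute probability $O(\delta^{-1}\delta^{3/2})$. The others together contribute $O(\delta^{c/4})$, by the one-arm bound. The second statement follows since $f_{R_{2\delta}}$ agrees, with probability $1-o(1)$, with a function of $\eta\cap R_\delta$.
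\end{proof}

For a bounded open set $U$ we define, following~\cite{v19},
$$
\Piv(U):=\big\{0<\PP[f=1\,|\,\eta\setminus U]<1\big\}.
$$
This event is independent of $\eta\cap U$. It occurs whenever two finite configurations in $U$, added to $\eta\setminus U$, give different values of $f$. Indeed, delete the red points of such a configuration, and replace each blue point by a tiny, nearly equilateral blue triangle around it. This can only enlarge the blue region, and the configurations so obtained have positive probability. The same holds with the colours exchanged.

The next lemma is a variant of the pivotal estimates in~\cite{v19}.

\begin{lemma}\label{lemma:piv}
Fix $\delta>0$. Let $k\ge1$, and let $U$ be the union of at most four boxes $B(z_j,k)$, with centres at distance at least $\delta L$ from $\partial R$. Then
$$
\PP[\Piv(U)]\le Ck^2\alpha(L).
$$
In particular, $\cE_\delta(f)\le CN$.
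\end{lemma}

\begin{proof}
For $r\in\{4k,8k,\dots\}$ let $H_{j,r}$ be the event that $\eta\setminus U$ has a hole of radius $r/8$ inside $B(z_j,r)$, and let $H_{j,2k}$ be the sure event. Then $\PP[H_{j,r}]\le C\exp(-c(r/k)^2)$.

From the square annulus around $z_j$ with radii $r$ and $\delta L/2$, remove at most three concentric annuli, each with ratio of radii at most $2$, so that what remains is disjoint from $U$. Let $A_{j,r}$ be the intersection of the events in Proposition~\ref{prop:arms}(b) for the remaining annuli. It is determined by $\eta\setminus U$ and independent of $H_{j,r}$. By Proposition~\ref{prop:arms}(a), its probability is at most $Cr^2\alpha(L)$. For $r\ge\delta L/2$ we let $A_{j,r}$ be the sure event, and the bound is trivial. Hence $F:=\bigcup_{j,r}(H_{j,r}\cap A_{j,r})$ has probability at most $Ck^2\alpha(L)$.

Suppose that removing a point $y\in\eta\cap B(z_j,k)$ changes $f$, and let $r\in\{2k,4k,\dots\}$ be minimal such that the cell of $y$ lies in $B(z_j,r)$. If $r>2k$, the cell contains a point at distance at least $r/4$ from $y$. This point is the centre of a hole with $y$ on its boundary, so $H_{j,r}$ occurs. If $r<\delta L/2$, the cell lies inside $R$ and is joined to the sides by four alternating arms, so $A_{j,r}$ occurs almost surely. Thus, almost surely on $F^c$, which is determined by $\eta\setminus U$, we can remove the points in $U$ one by one without changing $f$, and $\Piv(U)$ fails.
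\end{proof}

\subsection{Moving the points}

A {\bf saddle} is a set of four points on a circle, whose colours alternate around it. It is \emph{empty} if the circle bounds a hole. A tessellation is \emph{generic} at $\partial R$ if no vertex lies on $\partial R$ and no edge contains a corner.

\begin{lemma}\label{lemma:motion}
Suppose that finitely many points move continuously and without collisions during a compact time interval, and that the tessellation stays fixed and generic near $\partial R$. If $f$ is not constant, then at some time $R$ has both a blue horizontal and a red vertical crossing, and at that time there is an empty saddle.
\end{lemma}

\begin{proof}
As cells are closed, each of the two crossings occurs on a closed set of times. These two sets cover the interval, so they intersect if $f$ is not constant. If there is no empty saddle, then the blue cells around each vertex are consecutive. The two colours are then separated by disjoint simple curves, and the two crossings exclude each other.
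\end{proof}

Let $(\xi_t)_{t\in[0,1]}$ be a deterministic configuration of at most four coloured points, one of which moves along a segment while the others are fixed. We call the motion {\bf clean} if, for all $t$, the tessellation of $\eta\cup\xi_t$ is fixed and generic near $\partial R$, and no empty saddle of $\eta\cup\xi_t$ contains a point of $\eta$.

\begin{lemma}\label{lemma:clean}
For all $\beta,\delta,\theta>0$ there exists $\tau>0$ such that the following holds for large $L$. If the points of $\xi_t$ stay at distance at least $\beta$ from each other and at least $\delta L$ from $\partial R$, and the segment has length at most $\tau$, then
$$
\PP\big[f(\eta\cup\xi_0)\ne f(\eta\cup\xi_1),\text{ and the motion is not clean}\big]\le\theta\,\alpha(L).
$$
\end{lemma}

\begin{proof}
Let $k$ be large and let $U$ be the union of the boxes $B(x,k)$, $x\in\xi_0$. Let $H$ be the event that one of these boxes contains a hole of $\eta$ of radius $k/10$. Let $H'$ be the event that at some time the moving point lies on a circle of radius at most $k/10$ with three other points of $\eta\cup\xi_t$, at least one of them from $\eta$. Both events are determined by $\eta\cap U$. On $H^c$, every hole with a point of $\xi_t$ on its boundary has radius less than $k/10$. So for large $L$ the motion is almost surely clean outside $H\cup H'$.

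We have $\PP[H]\le Ce^{-ck^2}$. For fixed $k$, we also have $\PP[H']\to0$ as $\tau\to0$, uniformly in $\xi$. Indeed, $H'$ is a null event when the segment has length zero, and the $\beta$-separated configurations within distance $k$ of the moving point form a compact set up to translation. A change in $f$ implies $\Piv(U)$, so by Lemma~\ref{lemma:piv} the probability in question is at most $Ck^2\big(e^{-ck^2}+\PP[H']\big)\alpha(L)$. Choose first $k$ and then $\tau$.
\end{proof}

\section{From squares to rectangles}\label{sec:rect}

The following lemma says that correlation is passed on from a rectangle to any larger one. We use it here to extend Proposition~\ref{prop:square}, and again for the necessity in Theorem~\ref{teo:main}(i).

\begin{lemma}\label{lemma:compare}
Let $R$ lie in the interior of a concentric rectangle $Q$, both dilated by $L$, and let $\gamma>0$. There exists $c>0$ such that, for large $L$ and every homogeneous perturbation in which points of either colour change colour with probability at most $\kappa$,
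$$
\cov\big(f_Q(\eta),f_Q(\eta')\big)\ge c\,\Big(\cov\big(f_R(\eta),f_R(\eta')\big)-\gamma\Big)-4\sqrt\kappa.
$$
\end{lemma}

\begin{proof}
We first claim that, for increasing $F$ and $G$ with values in $[0,1]$,
\begin{equation}\label{eq:harris}
\begin{aligned}
\cov\big(F(\eta),G(\eta')\big)&\ge-\sqrt\kappa,\\
\cov\big(F(\eta)-\EE[F(\eta)\,|\,\eta\cap R],\,G(\eta')\big)&\ge-\sqrt\kappa.
\end{aligned}
\end{equation}
Apply~\eqref{eq:cov} with $W$ the set of all particles, or of those that do not start in $R$. The integrand is non-negative unless $p$ changes colour. Since $D_pF$ does not depend on the mark of $p$, the Cauchy--Schwarz inequality and~\eqref{eq:cov} bound the contribution of such $p$ in absolute value by $(\kappa\var F)^{1/2}(\var G)^{1/2}$. This proves~\eqref{eq:harris}. The same argument applies with the roles of $\eta$ and $\eta'$ exchanged.

Write $R=[-a,a]\times[-b,b]$, $Q=[-a',a']\times[-b',b']$ and $h=\delta L$, with $\delta$ small. Let $R^-=[-a-2h,a+2h]\times[-b,b]$ and $R^+=[-a,a]\times[-b-2h,b+2h]$, so that $f_{R^-}\le f_R\le f_{R^+}$. Consider the following events:
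\begin{itemize}
\item[$E_1$:] blue crosses $[a+h,a+2h]\times[-b,b]$ vertically and $[a+h,a']\times[-b,b]$ horizontally, and likewise their reflections in the origin;
\item[$E_0$:] red crosses $[-a,a]\times[b+h,b+2h]$ horizontally and $[-a,a]\times[b+h,b']$ vertically, and likewise their reflections in the origin.
\end{itemize}
On $E=E_0\cap E_1$ we have $f_{R^-}\le f_Q\le f_{R^+}$. We now modify $E_0$, $E_1$ and $f_{R^\pm}$ by computing each crossing from the points within distance $h/3$ of the rectangle concerned. This changes them on an event of probability $o(1)$. Then $E$ is independent of $\eta\cap R$, and $\pi:=\PP[E]\ge c(\delta)$ by box-crossing and Harris' inequality.

Let $F:=\EE[f_Q\,|\,E,\eta\cap R]$. The event $E_0$ depends on a region disjoint from those of $f_{R^-}$ and $E_1$, which are both increasing. Harris' inequality therefore gives $F\ge\EE[f_{R^-}|\,\eta\cap R]$, up to an error that is $o(1)$ in $L^1$. Similarly, $F\le\EE[f_{R^+}|\,\eta\cap R]$ up to such an error. By Lemma~\ref{lemma:cont} we can fix $\delta$ so that $\EE|F-f_R|\le\gamma/2$ for large $L$.

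Both $F$ and $\EE[f_Q|\,\eta\cap R]-\pi F=\EE[f_Q\charf{E^c}|\,\eta\cap R]$ are increasing. Using~\eqref{eq:harris} first for $\eta$ and then for $\eta'$, we obtain
\begin{align*}
\cov\big(f_Q(\eta),f_Q(\eta')\big)&\ge\pi\cov\big(F(\eta),f_Q(\eta')\big)-2\sqrt\kappa\\
&\ge\pi^2\cov\big(F(\eta),F(\eta')\big)-4\sqrt\kappa.
\end{align*}
This proves the lemma if $\cov(f_R(\eta),f_R(\eta'))\ge\gamma$. Otherwise it follows directly from~\eqref{eq:harris}.
\end{proof}

\begin{proposition}\label{prop:smooth}
For every $\gamma>0$ there exist $\delta,\gamma'>0$ such that, for large $L$ and every function $F$ of $\Pi$ with values in $[0,1]$,
$$
\cE_\delta(F)\le\gamma'N\quad\Longrightarrow\quad|\cov(f(\eta),F)|\le\gamma.
$$
\end{proposition}

\begin{proof}
Note that $\var(T_sf)$ is the covariance under thinning and sprinkling of a proportion $1-e^{-2s}$. By Proposition~\ref{prop:square}, and Lemma~\ref{lemma:compare} with $Q$ a square and $\kappa=0$, there is $M$ such that $s=M/N$ satisfies $\|T_sf-\EE f\|\le\gamma/4$ for large $L$. Choose $\delta$ so that $\bar f:=\EE[f\,|\,\eta\cap R_\delta]$ satisfies $\|f-\bar f\|\le\gamma/4$ for large $L$, and let $W$ be the set of particles that start in $R_\delta$. As $T_s^W\bar f=\EE[T_sf\,|\,\eta\cap R_\delta]$, we have $\|T^W_sf-\EE f\|\le\gamma/2$. By~\eqref{eq:spectral} and Lemma~\ref{lemma:piv},
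$$
|\cov(f,F)|\le\gamma/2+s\,\cE_\delta(f)^{1/2}\cE_\delta(F)^{1/2}\le\gamma/2+CM\sqrt{\gamma'},
$$
which is at most $\gamma$ for small $\gamma'$.
\end{proof}

\section{From saddles to coins}\label{sec:coins}

\subsection{The construction}

Fix $\delta>0$, an integer $\ell\ge4$ and $\rho\in(0,1]$. Tile the plane by squares of side $\rho$, identify each square with its centre $z$, and let $\cS$ be the set of squares that meet $R_\delta$. Let $\Pi_z$ consist of the particles that start in the square $z$, and let $\eta^z$ be $\eta$ with this square emptied.

Let $e_1,\dots,e_\ell$ be equally spaced unit vectors, and let $\mathcal D_i$ be the open disc of radius $a\rho$ around $z+\rho e_i/10$. We take $a=a(\ell)$ so small that the discs of twice this radius have the following properties:
\begin{enumerate}[\quad (D1)]
\item their closures are disjoint, points from distinct closed discs are in strictly convex position, and the circle through any three such points lies inside the square;
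\item for $s\ge\rho$, the point $z+se_i$ is closer to every point of the $i$th disc than to any point of the others.
\end{enumerate}
A {\bf pattern} is a sequence $J=(i_1,i_2,i_3,i_4)$ of distinct indices in cyclic order, with $i_1<i_3$. Let $\cO_J$ be the set of cocircular quadruples $q=(x_1,x_2,x_3,x_4)$ with $x_j\in\mathcal D_{i_j}$. We colour $x_1,x_3$ blue and $x_2,x_4$ red, so that $q$ is a saddle.

Let $o$ and $r$ be the centre and radius of $q$. We define $q_t$ by moving $x_1$ radially until $|x_1-o|^2=r^2-t$. There is $t_*>0$ such that, for $|t|\le t_*$, the point moves by at most $C|t|$ and stays in its doubled disc. If $\vartheta_1$ is the angle of $x_1$ seen from $o$, then Lebesgue measure on $(\RR^2)^4$ equals $dq\,dt$ in these coordinates, where
\begin{equation}\label{eq:dq}
dq:=\tfrac12\,d\vartheta_1\,dx_2\,dx_3\,dx_4.
\end{equation}
In $\eta^z\cup q_t$, the cells of $x_1$ and $x_3$ share an edge if $t>0$: consider the disc through $x_1$ that is tangent to the circle at $x_3$. If $t<0$, the cells of $x_2$ and $x_4$ share an edge.

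A {\bf coin system} is a family of measurable functions $\tau_z(q,\mm)\in[0,t_*]$, $z\in\cS$, where $\mm=(m_1,\dots,m_4)$ are marks for the four points. The square $z$ \emph{carries a coin} of pattern $J$ if $\Pi_z$ consists precisely of the points $q_t$ with marks $\mm$, for some $q\in\cO_J$ and $|t|<\tau_z(q,\mm)$. This has probability
\begin{equation}\label{eq:mass}
\tfrac18\,e^{-\rho^2}\int_{\cO_J}\EE[\tau_z(q,\mm)]\,dq.
\end{equation}
\emph{Turning} the coin means replacing $t$ by $-t$, and this preserves the law of $\Pi_z$. Let $\cP_z$ be the operator that averages over the two sides of the coin in $z$, if there is one. These operators are commuting orthogonal projections, and we set
$$
\cP:=\prod_{z\in\cS}\cP_z,\qquad\cP^z:=\prod_{y\ne z}\cP_y.
$$
The projections $(1-\cP_z)\cP^z$ are orthogonal to each other and to $\cP$. Hence
\begin{equation}\label{eq:parseval}
\sum_{z\in\cS}\|(1-\cP_z)\cP^zf\|^2\le\|f-\cP f\|^2.
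\end{equation}

\subsection{Sensitivity to the coins}

Let $E_{z,J}$ be the event that $f(\eta^z\cup q_t)=\charf{\{t>0\}}$ for all $q\in\cO_J$ and $0<|t|\le t_*$. The next lemma turns a pivotal point into a pivotal coin.

\begin{lemma}\label{lemma:split}
For every $k\ge1$ there exist $\ell$, $\rho\le1/k$ and events $G_z$, determined by $\eta\cap B(z,k)$, with the following properties. First, $\PP[G_z^c]\le Ce^{-ck^2}$, with absolute constants. Second, suppose that $B(z,k)\subset R$, that $G_z$ occurs, that the square $z$ is empty, and that $f$ can be changed by adding one point to this square. Then $E_{z,J}$ occurs for some $J$.
\end{lemma}

\begin{proof}
Let $V$ be the cell of $z$ in $\eta\cup\{z\}$, and let $G_z$ be the event that:
\begin{enumerate}[\quad (1)]
\item $B(z,k)$ contains no hole of radius $k/100$;
\item each edge of $V$ is hit in its relative interior by one of the rays $z+\RR_+e_i$;
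\item for every non-empty finite subset $\xi$ of the square, two points of $\eta$ are adjacent in $\eta\cup\xi$ if and only if they are adjacent in $\eta\cup\{z\}$, and a point of $\eta$ is adjacent to $\xi$ if and only if it is a neighbour of $z$;
\item if the ray in direction $e_{i_j}$ hits the relative interior of the edge between $z$ and $y$, then $x_j$ and $y$ are adjacent in $\eta\cup q_t$, for all $J$, $q\in\cO_J$ and $|t|\le t_*$.
\end{enumerate}
Here adjacent means that the cells share an edge. Under~(1), all cells affected by $\xi$ lie in $B(z,k)$ and are determined by the points there.

Almost surely no four points of $\eta\cup\{z\}$ are cocircular. For such a configuration, (2) holds for all large $\ell$, and (3) holds for all small $\rho$ by continuity of the cells. Given $\ell$, also (4) holds for all small $\rho$. Indeed, near the point where the ray crosses the edge, the nearest point of the configuration is $y$ or belongs to $q_t$, and by (D2) the ray passes there from the cell of $x_j$ into that of $y$. Since (1) fails with probability at most $Ce^{-ck^2}$, we get the required bound by choosing first $\ell$ and then $\rho$.

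Suppose that adding a point $x$ to the square changes $f$. By monotonicity, the colour of $x$ is then pivotal in $\eta\cup\{x\}$. So $x$ has neighbours $y_1,y_2,y_3,y_4$, in cyclic order, such that $y_1,y_3$ are blue and joined to the two vertical sides of $R$, while $y_2,y_4$ are red and joined to the two horizontal sides, by monochromatic chains of cells avoiding $x$. By~(3), these chains persist when $x$ is replaced by $z$ or by any $q_t$. By~(2) and~(4) there is a pattern for which $x_j$ is adjacent to $y_j$ for all $j$, after shifting the labels by two if necessary. For $t>0$ the edge between $x_1$ and $x_3$ completes a blue horizontal crossing. For $t<0$ the edge between $x_2$ and $x_4$ completes a red vertical one.
\end{proof}

\begin{proposition}\label{prop:coins}
For every $\gamma>0$ there exist $\delta,\ell,\rho$ and $c_1>0$ such that the following holds for large $L$ and all $M>0$. Consider a coin system with $\tau_z\le c_1$ for all $z$. Suppose that, apart from squares of total area at most $c_1L^2$, every square in $\cS$ carries a coin of pattern $J$ with probability at least $M/N$, for every $J$. Then
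$$
\var(\cP f)\le\gamma\qquad\text{or}\qquad\|f-\cP f\|^2\ge c_1M.
$$
In particular, the first alternative holds if $M=2/c_1$.
\end{proposition}

\begin{proof}
Take $\delta,\gamma'$ from Proposition~\ref{prop:smooth}, and $\ell,\rho$ from Lemma~\ref{lemma:split} for some $k$ to be chosen. Assume that $\var(\cP f)=\cov(f,\cP f)>\gamma$, so that $\cE_\delta(\cP f)>\gamma'N$.

Let $p$ be a particle that starts in $z\in\cS$. Then $D_p\cP f=\cP^zD_p\cP_zf$, and $|D_p\cP_zf|\le\charf{\Piv(B(z,1))}$. By Jensen's inequality and Lemma~\ref{lemma:piv}, we get $\EE[(D_p\cP f)^2]\le C\alpha(L)$, which we use for the exceptional squares. In the same way, the event $\{\Pi_z\neq\emptyset\}$ contributes at most $C\rho^2\alpha(L)$ to this expectation. If $\Pi_z=\emptyset$, then $D_p\cP_zf=D_pf$, and Lemma~\ref{lemma:split} gives
$$
|D_pf|\le\charf{G_z^c\cap\Piv(B(z,k))}+\sum_J\charf{E_{z,J}}.
$$
Since $\cP^z$ preserves positivity, it follows that
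\begin{equation}\label{eq:local}
\EE\big[(D_p\cP f)^2\big]\le C\big(\rho^2+k^2e^{-ck^2}\big)\alpha(L)+2\ell^4\sum_J\|\cP^z\charf{E_{z,J}}\|^2,
\end{equation}
where $C$ depends only on $R$ and $\delta$.

For $q\in\cO_J$ and $0<t\le c_1\le t_*$, let $\nabla f:=f(\eta^z\cup q_t)-f(\eta^z\cup q_{-t})$. Then $0\le\charf{E_{z,J}}\le\nabla f+\charf{\{\nabla f<0\}}$, and so
\begin{equation}\label{eq:nabla}
\|\cP^z\charf{E_{z,J}}\|^2\le2\|\cP^z\nabla f\|^2+2\,\PP[\nabla f<0].
\end{equation}
Suppose that the motion from $q_{-t}$ to $q_t$ is clean. By Lemma~\ref{lemma:motion}, $f$ can then change only at $q_0$, where a red adjacency is replaced by a blue one, so $\nabla f\ge0$. The law of $\eta^z$ has density at most $e$ with respect to that of $\eta$. Given $\theta>0$, Lemma~\ref{lemma:clean} therefore shows that $\PP[\nabla f<0]\le\theta\alpha(L)$ if $c_1$ is small.

When $z$ carries the coin $q_{\pm t}$, the function $(1-\cP_z)\cP^zf$ equals $\pm\frac12\cP^z\nabla f$. Averaging~\eqref{eq:nabla} over the coins of pattern $J$ in a non-exceptional square gives
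$$
\|\cP^z\charf{E_{z,J}}\|^2\le\frac{8N}{M}\,\|(1-\cP_z)\cP^zf\|^2+2\theta\alpha(L).
$$
We insert this in~\eqref{eq:local}, integrate over $p$ and use~\eqref{eq:parseval}, to obtain
$$
\gamma'<\frac{\cE_\delta(\cP f)}{N}\le C\big(c_1+k^{-2}+k^2e^{-ck^2}+\ell^8\theta\big)+\frac{16\,\ell^8}{M}\,\|f-\cP f\|^2.
$$
Choose $k$, then $\theta$, and then $c_1$, so that the first term on the right is at most $\gamma'/2$ and $c_1\le\gamma'/(32\ell^8)$. The second alternative follows.
\end{proof}

\section{Hiding the coins}\label{sec:hidden}

In this section we find coins on which $g:=f_R(\eta')$ hardly depends. Until further notice we fix $\Lambda<\infty$ and assume that $\|A\|\le\Lambda$.

\subsection{Rigidity of saddles}

Let $\mm=(m_1,\dots,m_4)$ be marks, with $m_j=(Z_j,u_j')$ for the surviving points. If all four points survive and $u_1'=u_3'\ne u_2'=u_4'$, we set
$$
w(\mm):=1\wedge\Big(\|A\|-1+\max_{i,j}|Z_i-Z_j|\Big).
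$$
Otherwise we set $w(\mm):=1$. We claim that
\begin{equation}\label{eq:w}
\EE[w(\mm)]\ge\epsilon/2.
\end{equation}
Fix a value of $m_3$ with $\EE[w\,|\,m_3]\le\EE[w]$. If it is $\dagger$, then $\EE[w]=1$. If not, take $v=Z_3$ and $s=1-u_3'$. Then $w$ dominates the cost $c_{v,s}$ of both the blue point $x_1$ and the red point $x_2$, so $\EE[c_{v,s}]\le\EE[w]$. As also $1\wedge(\|A\|-1)\le w$, the claim follows.

Given $\beta>0$, let $d(q,\mm)$ be the largest $\tau\in[0,t_*]$ such that, for all $|t|<\tau$, the image of $q_t$ under the perturbation with marks $\mm$ is $\beta$-separated and is not a saddle.

\begin{lemma}\label{lemma:rigid}
There exist $\beta,c>0$, depending only on $\ell,\rho,\Lambda$, such that for all $J$ and $\mm$
$$
\int_{\cO_J}d(q,\mm)\,dq\ge c\,w(\mm).
$$
\end{lemma}

\begin{proof}
We may take $z=0$. Let $\cO'\subseteq\cO_J$ consist of the quadruples whose image is $2\beta$-separated. Each difference $x_i-x_j$ has a bounded density under $dq$, so the measure of $\cO_J\setminus\cO'$ tends to zero with $\beta$, uniformly in $\mm$. For $q\in\cO'$, the image of $q_t$ is $\beta$-separated for $|t|\le c\beta$. This settles the case where a point is deleted, so assume that none is.

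For $\xx=(x_1,\dots,x_4)\in(\RR^2)^4$, let $\Delta(\xx)$ be the determinant of the $4\times4$ matrix with rows $(1,x_j,|x_j|^2)$. This is a translation invariant homogeneous polynomial of degree four, which vanishes precisely when the points lie on a circle or a line. As a function of $x_1$, it is the equation of the circle through the other points, and its leading coefficient is twice their signed area. This coefficient is irreducible and does not divide $\Delta$, so $\Delta$ is irreducible. Since $\Delta$ changes sign, it divides every polynomial that vanishes on its real zero set~\cite[Theorem~4.5.1]{bcr}. A polynomial that vanishes on $\cO_J$ vanishes on this whole set, by analyticity in the centre, radius and angles. Consequently $\int_{\cO_J}|\Phi|\,dq$ and $\sup_{\cO_J}|\Phi|$ are norms on the finite-dimensional space of polynomials $\Phi$ of degree at most four, modulo $\RR\Delta$. For small $\beta$, equivalence of norms gives
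\begin{equation}\label{eq:norms}
\int_{\cO'}|\Phi|\,dq\ge\frac12\int_{\cO_J}|\Phi|\,dq\ge c\,\inf_{\lambda\in\RR}[\Phi-\lambda\Delta],
\end{equation}
where $[\,\cdot\,]$ denotes the sum of the absolute values of the coefficients.

We apply this to $\Phi(\xx):=\Delta(Ax_1+Z_1,\dots,Ax_4+Z_4)$, with homogeneous parts $\Phi_0,\dots,\Phi_4$. Up to sign, $\Phi_4$ is the determinant with rows $(1,x_j,|Ax_j|^2)$. It depends linearly and injectively on the quadratic form $|Ax|^2$, whose eigenvalues are $\|A\|^{\pm2}$. Hence
\begin{equation}\label{eq:four}
[\Phi_4]\le C\quad\text{and}\quad\inf_\lambda[\Phi_4-\lambda\Delta]\ge c\,(\|A\|-1).
\end{equation}
Next, $\Phi_3$ is the derivative of $\Delta$ in the direction $(Z_1,\dots,Z_4)$, composed with $A$. This derivative vanishes identically only if all $Z_j$ are equal. Indeed, if $Z_i\ne Z_j$, start from a quadruple with $x_i=x_j$ and the other two points generic; then $\Delta$ is zero at the start, but not along the line in this direction. By linearity, $[\Phi_3]\ge c\max_{i,j}|Z_i-Z_j|$.

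Since $|\Phi(q_t)-\Phi(q)|\le C|t|\,[\Phi]$, we have $d(q,\mm)\ge c\,|\Phi(q)|/[\Phi]$ on $\cO'$. With $b:=[\Phi_0]+\dots+[\Phi_3]$, we get from~\eqref{eq:norms} and~\eqref{eq:four} that
\begin{equation}\label{eq:defect}
\int_{\cO_J}d(q,\mm)\,dq\ge c\,\frac{\|A\|-1+b}{1+b}\ge c\,\Big(1\wedge\Big(\|A\|-1+\max_{i,j}|Z_i-Z_j|\Big)\Big).
\end{equation}
This proves the lemma when $u_1'=u_3'\ne u_2'=u_4'$. For other colours, \eqref{eq:defect} still suffices unless $\|A\|-1+\max|Z_i-Z_j|$ is below a small constant. In that case the image of $q_t$ is a convex quadrilateral with vertices in the original order, up to orientation. Its colours do not alternate, so $d\ge c$ on $\cO'$.
\end{proof}

\subsection{Sensitivity to the perturbation}

\begin{proposition}\label{prop:hidden}
Let $\gamma>0$, and let $\delta,\ell,\rho,c_1$ be as in Proposition~\ref{prop:coins}. For every $\theta>0$ there exists $c_2>0$ such that, for large $L$ and $0<M\le c_2\epsilon N$, there is a coin system that satisfies the hypotheses of Proposition~\ref{prop:coins} and
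$$
\|g-\cP g\|^2\le\theta M.
$$
\end{proposition}

\begin{proof}
Let $\delta'>0$. Set $d_z(q,\mm):=0$ if one of the four marks sends a part of the square $z$ within distance $\delta'L$ of $\partial R$, and $d_z(q,\mm):=d(q,\mm)$ otherwise. For each $\mm$, the squares of the first kind have total area at most $C\delta'L^2$. By Lemma~\ref{lemma:rigid}, \eqref{eq:w} and Markov's inequality,
$$
\int_{\cO_J}\EE[d_z(q,\mm)]\,dq\ge c\,\epsilon\quad\text{for all }J,
$$
except for squares of total area at most $2C\delta'L^2$. Fix $\delta'$ so that this area is at most $c_1L^2$, and put $\tau_z=0$ on the exceptional squares. On the others, put $\tau_z=\lambda_{z,J}\,d_z$ on $\cO_J$, with $\lambda_{z,J}$ chosen so that~\eqref{eq:mass} equals $M/N$. Then $\lambda_{z,J}\le Cc_2$, so for small $c_2$ we have $\tau_z\le d_z$ and $\tau_z\le c_1$.

Condition on a coin in the square $z$. When the coin is turned continuously, at most one point of its image moves, along a segment of length at most $Cc_2$. The image stays $\beta$-separated and at distance at least $\delta'L$ from $\partial R$, and it is never a saddle. By Lemma~\ref{lemma:motion}, $g$ does not change if the motion is clean. The law of the rest of $\eta'$ has density at most $e$ with respect to that of $\eta$. Given $\theta'>0$, Lemma~\ref{lemma:clean} thus shows that $g$ changes with probability at most $\theta'\alpha(L)$ if $c_2$ is small. Hence
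$$
\|g-\cP g\|^2\le\sum_{z\in\cS}\|g-\cP_zg\|^2\le CL^2\,\frac MN\,\theta'\alpha(L)=C\theta'M,
$$
and it remains to choose $\theta'$.
\end{proof}

We now drop the assumption that $\|A\|\le\Lambda$.

\begin{proposition}\label{prop:sens}
If $\epsilon N\to\infty$, then $\cov(f,g)\to0$. If $\liminf\epsilon N>0$, then $\liminf\PP[f\neq g]>0$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $\|A\|$ is either bounded or tends to infinity.

Suppose first that $\|A\|\to\infty$, and let $\bar g:=\EE[g\,|\,\eta'\cap R_{\delta'}]$. For every $Z$, the set $\{x\in R:Ax+Z\in R\}$ has area at most $CL^2/\|A\|$. By Lemma~\ref{lemma:piv}, $\cE_\delta(\bar g)=o(N)$ for all $\delta,\delta'>0$. Proposition~\ref{prop:smooth} and Lemma~\ref{lemma:cont} give $\cov(f,g)\to0$. This implies both statements, as $\var(f)$ is bounded below.

Suppose next that $\|A\|$ is bounded. If $\epsilon N\to\infty$, we may take $M=2/c_1$ in Proposition~\ref{prop:hidden}, for any $\gamma$ and $\theta$. By Proposition~\ref{prop:coins},
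$$
|\cov(f,g)|\le|\cov(\cP f,g)|+\|g-\cP g\|\le\sqrt\gamma+\sqrt{2\theta/c_1}
$$
for large $L$. Let $\theta\to0$ and then $\gamma\to0$.

If instead $\epsilon N\ge c_0>0$, fix $\gamma$ with $\var(f)\ge2\gamma$ for all $L$, and take $\theta=c_1/4$ and $M=\min\{c_0c_2,\gamma/c_1\}$. As $\|f-\cP f\|^2=\var(f)-\var(\cP f)$, both alternatives of Proposition~\ref{prop:coins} give $\|f-\cP f\|^2\ge c_1M$. Therefore
$$
\PP[f\ne g]^{1/2}\ge\|(1-\cP)(f-g)\|\ge\|f-\cP f\|-\|g-\cP g\|\ge\tfrac12\sqrt{c_1M},
$$
as required.
\end{proof}

\section{Stability below the threshold}\label{sec:stab}

We say that a perturbation is {\bf normalized} if $A$ is symmetric and positive definite, and the minimum in~\eqref{eq:strength} is attained at $v=0$, $s=0$. By the polar decomposition, every homogeneous perturbation becomes normalized after composition with a symmetry.

\begin{proposition}\label{prop:stable}
For every $\gamma>0$ there exists $c_3>0$ such that, for large $L$, every normalized perturbation with $\epsilon N\le c_3$ satisfies $\PP[f(\eta)\neq f(\eta')]\le\gamma$.
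\end{proposition}

\begin{proof}
Let $\delta>0$ be small, and write $o_\delta(1)$ for terms that vanish as $L\to\infty$ and then $\delta\to0$. Note that $\epsilon\to0$. We pass from $\eta$ to $\eta'$ through configurations that all have the law of $\eta$.

\emph{Step 1: Jumps.} Call a point \emph{ordinary} if it survives, keeps its colour and has $|Z|\le1$. A point of either colour fails to be ordinary with probability at most $2\epsilon$. Let $\eta^\circ\subseteq\eta$ be the set of ordinary points. Let $\eta_0$ be the union of $\eta^\circ$ and the image under $A^{-1}$ of those points of $\eta'$ that do not come from $\eta^\circ$. Then $(\eta^\circ,\eta_0)$ has the law of $(\eta^\circ,\eta)$. For $\bar f=\EE[f\,|\,\eta\cap R_\delta]$, the Poincar\'e inequality and Lemma~\ref{lemma:piv} give
$$
\|\bar f(\eta)-\bar f(\eta_0)\|^2\le4\,\EE\big[\var(\bar f\,|\,\eta^\circ)\big]\le8\epsilon\,\cE_\delta(f)\le C\epsilon N.
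$$
By Lemma~\ref{lemma:cont}, $\PP[f(\eta)\ne f(\eta_0)]\le C\epsilon N+o_\delta(1)$.

\emph{Step 2: A flow.} Give the ordinary points the label $Y=A^{-1}Z$, and the other points of $\eta_0$ the label $Y=0$. Then $\eta_0$ is a homogeneous labelled Poisson process, with $|Y|\le2$ and $\EE|Y|\le C\epsilon$, and $\eta'$ is obtained by sending each point $x$ to $A(x+Y)$.

The constant field $Y$ and the linear field $x\mapsto(\log A)x$ are divergence free. Multiply their stream functions, chosen to vanish at the origin, by a smooth cutoff on scale $L$ which equals $1$ on $R_{2\delta}$ and $0$ outside $R_\delta$. This gives divergence-free fields $V_Y$ and $V$, supported in $R_\delta$, with
$$
|V_Y|\le C|Y|,\qquad|V|\le C\epsilon L,\qquad|\nabla V|\le C\epsilon.
$$
Let each point follow $V_Y$ for $t\in[0,1]$ and $V$ for $t\in[1,2]$, and call the result $\eta_t$. The law of the labelled process does not depend on $t$, and almost surely no points collide. All trajectories have length $o(L)$, so $\eta_2$ and $\eta'$ agree on $R_{3\delta}$. By Lemma~\ref{lemma:cont}, $\PP[f(\eta_2)\neq f(\eta')]=o_\delta(1)$. Points outside $R_\delta$ do not move, so with probability $1-o(1)$ the tessellation stays fixed and generic near $\partial R$.

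\emph{Step 3: Counting saddles.} Parametrize cocircular quadruples by their centre $o$, radius $r$ and angles $\vartheta\in[0,2\pi)^4$. Let $\mathsf a$ be the area of the triangle $x_2x_3x_4$. The Blaschke--Petkantschin formula~\cite[Theorem~7.3.1]{sw} says that $dx_2\,dx_3\,dx_4=2\mathsf a\,r\,do\,dr\,d\vartheta_2\,d\vartheta_3\,d\vartheta_4$. Also $|\Delta|=2\mathsf a\,\big||x_1-o|^2-r^2\big|$ when $x_1$ is moved off the circle. By~\eqref{eq:dq}, the surface measure on $\{\Delta=0\}$, divided by $|\nabla\Delta|$, is therefore $\frac12r\,do\,dr\,d\vartheta$. Four points with given labels move by a volume-preserving flow $\xx(t)$, so the area formula gives, for $\Psi\ge0$,
\begin{equation}\label{eq:flux}
\int\sum_{t:\,\xx(t)\text{ cocircular}}\Psi(t,\xx(t))\,d\xx(0)=\frac12\int_0^2\!\!\int\Psi\,|\dot\Delta|\;r\,do\,dr\,d\vartheta\,dt,
\end{equation}
where $\dot\Delta$ is the derivative of $\Delta$ along the flow. As $\Delta$ is translation invariant, $|\dot\Delta|$ is at most $Cr^3$ times the largest relative velocity of the four points. Its average over the labels is thus at most $C\epsilon r^3(1+r)$. It vanishes unless $o$ is within distance $r$ of $R_\delta$. In that case the closed disc lies in $U:=B(y,2r+1)$, where $y$ is the point of $R_\delta$ closest to $o$.

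By the Mecke formula, \eqref{eq:flux} computes expected numbers of cocircular quadruples in $(\eta_t)_{t\in[0,2]}$, with the remaining points at time $t$ distributed as $\eta$. In particular, almost surely no two quadruples are cocircular at the same time. Suppose that $f(\eta_0)\ne f(\eta_2)$, and consider the time given by Lemma~\ref{lemma:motion}. There is then a single empty saddle, and both crossings occur. Moving a blue point of the saddle slightly outwards preserves the red crossing and destroys the blue one. So the remaining points satisfy $\Piv(U)$, and they leave the disc empty. These two events are independent. By Lemma~\ref{lemma:piv},
\begin{align*}
\PP[f(\eta_0)\ne f(\eta_2)]&\le o(1)+C\epsilon\,\alpha(L)\int_0^\infty(L+r)^2\,r^4(1+r)^3e^{-\pi r^2}dr\\
&\le o(1)+C\epsilon N.
\end{align*}
Altogether $\PP[f(\eta)\ne f(\eta')]\le C(\delta)\,\epsilon N+o_\delta(1)$. Choose first $\delta$ and then $c_3$.
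\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
For any symmetries $\sigma_n$, the configurations $\sigma_n\eta'$ come from homogeneous perturbations of strengths $\epsilon_n$. Proposition~\ref{prop:sens} therefore gives the sufficiency in~(i) and, along subsequences, the necessity in~(ii). Proposition~\ref{prop:stable} gives the sufficiency in~(ii).

For the necessity in~(i), suppose that $\epsilon N$ is bounded along a subsequence, and normalize the perturbations. Fix $\gamma>0$ such that $\var(f)\ge3\gamma$ for all $L$. By~\eqref{eq:scale} there is $\lambda\in(0,1)$ such that $\epsilon N(\lambda L)\le c_3$ for large $L$ in the subsequence. Proposition~\ref{prop:stable}, applied at scale $\lambda L$, shows that $\cov(f_{\lambda R}(\eta),f_{\lambda R}(\eta'))\ge2\gamma$. Now apply Lemma~\ref{lemma:compare} to $\lambda R\subset R$, with $\kappa=2\epsilon\to0$. It follows that $\cov(f_R(\eta),f_R(\eta'))$ stays bounded away from zero along the subsequence.
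\end{proof}

\section{Non-conformal changes of the metric}\label{sec:metric}

The image of $\eta$ under a diffeomorphism need not have constant intensity, so the arm estimates are not available for it. We use instead that the perturbation is local, and discard the few coins that might affect the deformed crossing.

\begin{proof}[Proof of Theorem~\ref{teo:metric}]
Let $\phi(x):=L\phi_n(x/L)$ and $g:=f_R^\phi(\eta)$. Thus $g$ indicates a blue crossing of $\phi(R)$ in the Euclidean tessellation of $\phi(\eta)$. Fix $\gamma>0$, take $\delta,\ell,\rho,c_1$ from Proposition~\ref{prop:coins}, and let $M=2/c_1$. No marks are needed.

Within bounded distance of $z$, the map $\phi$ differs by $O(1/L)$ from an affine map with linear part $A_z:=D\phi_n(z/L)$. Hence $\Delta(\phi(q_t))=\Delta(A_zq)+O(|t|+1/L)$. Let $d_z(q)$ be the largest $\tau\in[0,t_*]$ such that $\Delta(\phi(q_t))\ne0$ for $|t|<\tau$. The matrix $A_z/|\det A_z|^{1/2}$ has norm $K_{\phi_n}(z/L)^{1/2}$, so~\eqref{eq:norms} and~\eqref{eq:four} give
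$$
\int_{\cO_J}d_z(q)\,dq\ge c\,\big(K_{\phi_n}(z/L)-1\big)-C/L.
$$
The dilatation varies by $O(1/L)$ over a square, and $N=o(L)$. By assumption, $N$ times the right-hand side therefore tends to infinity, uniformly outside a set of squares of total area $o(L^2)$. Put $\tau_z=0$ on this set. Elsewhere, let $\tau_z$ be the multiple of $d_z$ on each $\cO_J$ for which~\eqref{eq:mass} equals $M/N$. Then $\sup_z\tau_z\to0$, and Proposition~\ref{prop:coins} gives $\var(\cP f)\le\gamma$ for large $L$.

Let $k$ be large, and let $c_4>0$ be small in terms of the bi-Lipschitz constant of $\phi$. We call a coin in the square $z$ \emph{safe} if:
\begin{enumerate}[\quad (1)]
\item no other square that meets $B(z,k)$ carries a coin;
\item $\eta^z$ has no hole of radius $c_4k$ in $B(z,k)$;
\item while the coin is turned continuously, the image of the moving point is never cocircular with the images of three other points of $\eta\cap B(z,k)$.
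\end{enumerate}
These conditions depend only on $\eta\cap B(z,k+1)$, and turning coins does not alter the set of safe coins. Given the coin, (1) fails with probability $o(1)$, and (2) with probability at most $Ce^{-ck^2}$. The images of the coin's own four points are never cocircular, by the choice of $\tau_z$. So (3) fails with probability $o(1)$, by the compactness argument in the proof of Lemma~\ref{lemma:clean}, which applies since the matrices $A_z$ lie in a compact set of invertible matrices.

Turning a safe coin changes only cells inside $\phi(B(z,k))\subset\phi(R)$, by~(2), and it changes no adjacencies, by~(3). It therefore does not change $g$. If $\cP'$ denotes averaging over the safe coins, then $\cov(f,g)=\cov(\cP'f,g)$. Given everything but the sides of the coins, these sides are independent fair bits. The Efron--Stein inequality and Lemma~\ref{lemma:piv} give
\begin{align*}
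\|\cP'f-\cP f\|^2&\le\sum_{z\in\cS}\PP[z\text{ carries an unsafe coin}]\;\PP\big[\Piv(B(z,k+1))\big]\\
&\le CMk^2\big(e^{-ck^2}+o(1)\big).
\end{align*}
Hence $\limsup|\cov(f,g)|\le\sqrt\gamma+\big(CMk^2e^{-ck^2}\big)^{1/2}$. Letting $k\to\infty$ and then $\gamma\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab}
D.~Ahlberg and R.~Baldasso.
\newblock Noise sensitivity and Voronoi percolation.
\newblock {\em Electron. J. Probab.}, 23, no.~108, 2018. Numbering as in arXiv:1708.03054.

\bibitem{abgm}
D.~Ahlberg, E.~Broman, S.~Griffiths, and R.~Morris.
\newblock Noise sensitivity in continuum percolation.
\newblock {\em Israel J. Math.}, 201(2):847--899, 2014.

\bibitem{agmt}
D.~Ahlberg, S.~Griffiths, R.~Morris, and V.~Tassion.
\newblock Quenched Voronoi percolation.
\newblock {\em Adv. Math.}, 286:889--911, 2016.

\bibitem{ag}
M.~Aizenman and G.~Grimmett.
\newblock Strict monotonicity for critical points in percolation and ferromagnetic models.
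\newblock {\em J. Stat. Phys.}, 63:817--835, 1991.

\bibitem{bks}
I.~Benjamini, G.~Kalai, and O.~Schramm.
\newblock Noise sensitivity of Boolean functions and applications to percolation.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 90:5--43, 1999.

\bibitem{bs}
I.~Benjamini and O.~Schramm.
\newblock Conformal invariance of Voronoi percolation.
\newblock {\em Comm. Math. Phys.}, 197(1):75--107, 1998.

\bibitem{bpy}
C.~Bhattacharjee, G.~Peccati, and D.~Yogeshwaran.
\newblock Spectra of Poisson functionals and applications in continuum percolation.
\newblock arXiv:2407.13502, 2024.

\bibitem{bcr}
J.~Bochnak, M.~Coste, and M.-F.~Roy.
\newblock {\em Real Algebraic Geometry}.
\newblock Springer, 1998.

\bibitem{gps}
C.~Garban, G.~Pete, and O.~Schramm.
\newblock The Fourier spectrum of critical percolation.
\newblock {\em Acta Math.}, 205(1):19--104, 2010.

\bibitem{lp}
G.~Last and M.~Penrose.
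\newblock {\em Lectures on the Poisson Process}.
\newblock Cambridge University Press, 2017.

\bibitem{oa1}
OpenAI.
\newblock Cardy's formula for critical Poisson--Voronoi percolation.
\newblock Preprint, github.com/openai/math, September 2026.

\bibitem{oa2}
OpenAI.
\newblock A pivotal amplitude for Voronoi percolation from Cardy's formula.
\newblock Preprint, github.com/openai/math, October 2026.

\bibitem{sw}
R.~Schneider and W.~Weil.
\newblock {\em Stochastic and Integral Geometry}.
\newblock Springer, 2008.

\bibitem{ss}
O.~Schramm and J.~E. Steif.
\newblock Quantitative noise sensitivity and exceptional times for percolation.
\newblock {\em Ann. of Math. (2)}, 171(2):619--672, 2010.

\bibitem{tassion}
V.~Tassion.
\newblock Crossing probabilities for Voronoi percolation.
\newblock {\em Ann. Probab.}, 44(5):3385--3398, 2016.

\bibitem{tv}
V.~Tassion and H.~Vanneuville.
\newblock Noise sensitivity of percolation via differential inequalities.
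\newblock arXiv:2011.04572, 2020.

\bibitem{v19}
H.~Vanneuville.
\newblock Annealed scaling relations for Voronoi percolation.
\newblock {\em Electron. J. Probab.}, 24, no.~39, 2019.

\bibitem{v21}
H.~Vanneuville.
\newblock The annealed spectral sample of Voronoi percolation.
\newblock {\em Ann. Probab.}, 49(3):1554--1606, 2021.

\end{thebibliography}
\end{document}
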